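\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\Oc{\mathcal O}\def\Ee{\mathcal E}\def\Ff{\mathcal F}
\def\Pp{\mathbb P}\def\CC{\mathbb C}\def\ZZ{\mathbb Z}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Petri relations in rank two on a general $\nu$-gonal curve]{Petri relations and smoothness of Brill--Noether loci of rank-$2$ vector bundles on a general $\nu$-gonal curve}
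\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14H60, 14H51, 14D20}
\keywords{general $\nu$-gonal curves, stable rank-two vector bundles, splitting loci, Petri map}

\begin{abstract}
Let $f\colon C\to\Pp^1$ be a general cover of degree $\nu$ and genus $g$. We study the Petri map which governs the splitting type of $f_*\Ee$, for a semistable rank-two bundle $\Ee$ on $C$. If $\det\Ee$ is general, we prove that this map is injective for $\nu\le5$ and that, for any $\nu$, a non-zero element of its kernel has rank at least $6$. For canonical determinant the corresponding bounds are $7$ and $8$.

For general determinant, we deduce that every component of the Brill--Noether locus of degree $d\ge2g-2$ and speciality $i$ is generically smooth, of explicit dimension, whenever $\nu\le5$, or $i\le5$, or $5d>13g-38$. Under the same hypotheses we list the components of codimension at most $g-3$. Injectivity without any restriction remains open.
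\end{abstract}
\maketitle

\section*{Introduction}

Let $f\colon C\to\Pp^1$ be a cover of degree $\nu\geq 2$ by a smooth, irreducible, complex projective curve of genus $g\ge2$, and set $A:=f^*\Oc(1)$. When $f$ is general and $\nu<\lfloor\frac{g+3}2\rfloor$, the curve $C$ is a \emph{general $\nu$-gonal curve}. Its Brill--Noether loci $W^r_d(C)$ may have components of different dimensions \cite{P,JR}. They are explained by the \emph{splitting type} of the direct image. For a vector of integers $\vec e$, write
$$\Oc(\vec e):=\bigoplus_j\Oc_{\Pp^1}(e_j),\qquad u(\vec e):=h^1(\End\Oc(\vec e)).$$

\begin{theorem}[\cite{Lar,CJ,LLV}]\label{thm:Lar}
Let $f$ be general and let $\vec e$ have length $\nu$. The line bundles $L$ with $f_*L\cong\Oc(\vec e)$ form a smooth variety of dimension $g-u(\vec e)$. It is non-empty if and only if $u(\vec e)\le g$, and it is irreducible if $u(\vec e)<g$.
\end{theorem}

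Much less is known in rank two. Let $U^s_C(d)$ be the moduli space of stable rank-$2$ bundles of degree $d$, and $U^s_C(M)$ that of bundles with determinant $M\in\Pic^d(C)$. For $d\ge2g-2$ and $i\ge1$, put $k_i:=d-2g+2+i$. The \emph{Brill--Noether loci}
$$B^{k_i}_d\subseteq U^s_C(d)\qquad\text{and}\qquad B^{k_i}_M\subseteq U^s_C(M)$$
are the determinantal schemes of bundles $\Ff$ of \emph{speciality} $h^1(\Ff)\ge i$. Choi, Flamini and Kim classified the components in speciality $2$ by means of extensions of line bundles. We recall part of their result.

\begin{theorem}[\cite{CFK}]\label{thm:CFK}
Let $C$ be a general $\nu$-gonal curve, with $\nu\ge3$ and $2g-5+2\nu\le d\le4g-5-2\nu$. Then $B^{k_2}_d$ has exactly two components. They are generically smooth, of dimensions $8g-11-2d$ and $6g-6-d-2\nu$.
\end{theorem}

They continue this study in \cite{CFK3}. In \cite{CFK}, generic smoothness is checked on each component separately, using a presentation of its general member. The aim of this paper is to control the Petri map at \emph{every} semistable bundle, without any presentation, as Theorem \ref{thm:Lar} does in rank one.

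For a rank-$2$ bundle $\Ee$, the differential of $\Ee\mapsto f_*\Ee$, with fixed determinant, is Serre dual to a map
$$\mu_\Ee\colon\Hom(f_*\Ee,\,f_*\Ee\otimes\omega_{\Pp^1})\longrightarrow H^0(C,\End_0\Ee\otimes\omega_C),$$
where $\End_0$ denotes traceless endomorphisms. We call the elements of its kernel \emph{Petri relations}. The \emph{rank} of a relation is its generic rank as a map of bundles on $\Pp^1$. If $\det\Ee=\omega_C\otimes A^m$, then $f_*\Ee$ carries a symplectic form with values in $\Oc(m-2)$, and we call a relation \emph{symplectic} if it is skew-adjoint for this form.

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $f$ be a general cover of degree $\nu$ and genus $g\ge2$.
\begin{enumerate}
\item[(i)] Let $M\in\Pic^d(C)$ be general, with $d$ arbitrary. If a semistable rank-$2$ bundle with determinant $M$ has a non-zero Petri relation $\Phi$, then $\rk\Phi\ge6$ and $\nu\ge6$.
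\item[(ii)] Let $\nu\ge3$ and $M=\omega_C\otimes A^m$, with $m\in\ZZ$. If a semistable rank-$2$ bundle with determinant $M$ has a non-zero symplectic Petri relation $\Phi$, then $\rk\Phi\ge8$ and $\nu\ge8$.
\end{enumerate}
\end{theorem}

The proof occupies Sect.~\ref{S:proof}. For $\vec e$ of length $2\nu$, let $W^{\vec e}_M\subseteq U^s_C(M)$ be the locus where $f_*\Ee\cong\Oc(\vec e)$. Let $w(\vec e)$ be the largest rank of a map $\Oc(\vec e)\to\Oc(\vec e)\otimes\Oc(-2)$.

\begin{corollary}\label{cor:split}
With notation as in Theorem \ref{thm:main}:
\begin{enumerate}
\item[(i)] If $M$ is general and $\min\{\nu,w(\vec e)\}\le5$, then $W^{\vec e}_M$ is empty or smooth of pure dimension $3g-3-u(\vec e)$.
\item[(ii)] If $\nu\geq3$, $M=\omega_C\otimes A^m$ and $\min\{\nu,w(\vec e)\}\le7$, then $W^{\vec e}_M$, with its reduced structure, is empty or smooth of pure dimension $3g-3-h^1\big(\Sym^2\Oc(\vec e)\otimes\Oc(2-m)\big)$.
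\end{enumerate}
\end{corollary}

\begin{proof}
Consider the map $\Ee\mapsto f_*\Ee$ to the stack of vector bundles (resp.\ symplectic bundles) on $\Pp^1$. By Theorem \ref{thm:main} it is smooth along $W^{\vec e}_M$. In that stack, the bundles isomorphic to $\Oc(\vec e)$ form a smooth locally closed substack of the stated codimension.
\end{proof}

We now turn to Brill--Noether loci. The \emph{type} of a component of $B^{k_i}_M$ is the number $r$ of summands of degree $\le-2$ of $f_*\Ff$, for $\Ff$ general in the component. Set
\begin{equation}\label{eq:ur}
u_r:=r\,k_i+(2\nu-r)(i-r).
\end{equation}
Call $r$ \emph{admissible} if $1\le r\le\min\{i,2\nu-1\}$ and either $r=i$ or $r\ge2\nu-k_i$.

\begin{theorem}\label{thm:BN}
Let $f$ and $M\in\Pic^d(C)$ be general, with $d\ge2g-2$, and let $i\ge1$. Assume one of the following:
$$(a)\ \ \nu\le5;\qquad(b)\ \ i\le5;\qquad(c)\ \ 5d>13g-38.$$
\begin{enumerate}
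\item[(i)] Every irreducible component of $B^{k_i}_M$ is generically smooth. Its type $r$ is admissible and its dimension is $3g-3-u_r$. In case $(c)$ one has $r\le4$.
\item[(ii)] For every admissible $r$ with $u_r\le g-3$, there is exactly one component of type $r$.
\item[(iii)] Every component of $B^{k_i}_d$ which dominates $\Pic^d(C)$ is generically smooth, of dimension $4g-3-u_r$ for some admissible $r$.
\end{enumerate}
\end{theorem}

This is proved in Sect.~\ref{S:BN}.

\begin{remark}\label{rem:intro}
(i) For $i=2$, the values $r=2$ and $r=1$ of $4g-3-u_r$ are the two dimensions in Theorem \ref{thm:CFK}. Hypothesis $(c)$ restricts neither the gonality nor the speciality, and it covers about seven tenths of the range $2g-2\le d\le4g-4$.

(ii) The results fall short of a full rank-two version of Theorem \ref{thm:Lar}. We do not know whether relations of rank $\ge6$ (resp.\ $\ge8$) occur. Existence and uniqueness of components are proved only in codimension at most $g-3$. Unlike \cite{CFK}, Theorem \ref{thm:BN} says nothing about components which do not dominate $\Pic^d(C)$.

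(iii) The closest earlier results concern curves with general moduli. For these, \cite{T08} treats the Petri map for canonical determinant, \cite{T10} constructs a component of the expected dimension for general determinant, and \cite{CLT} proves injectivity of the Petri map at general points of certain components. See \cite{New} for a survey.
\end{remark}

We degenerate $C$ to a chain of elliptic curves glued at points which differ by $\nu$-torsion, as in \cite{P,Lar}, and we follow a relation along the chain, as in \cite{EH}. Limits of endomorphisms of a direct image on such a chain were introduced in \cite{Lar}. In rank two, as in \cite{T08}, the difficulty lies in the components on which the bundle is stable of odd degree.

At each node a relation leaves a collection of nilpotent matrices, that is, a cotangent vector to a product of projective lines. We show that the cotangent vectors coming from one side of a node form an isotropic family. On the other hand, a stable bundle on the next component forces the corresponding points of $\Pp^1$ to be values of the Weierstrass function, and any five of these are in general position. Isotropy then forces the cotangent vector to vanish. The bound $5$ arises because an elliptic curve with a line bundle has two moduli.

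\section{Preliminaries}\label{S:pre}

In this section, and in \S\,\ref{ss:iso}, the ground field $\Bbbk$ is algebraically closed of characteristic $0$. Elsewhere $\Bbbk=\CC$.

\subsection{Petri relations}\label{ss:petri}
Let $F:=f_*\Ee$. The inclusion $f_*\End_0\Ee\subset\End F$ induces the differential $H^1(\End_0\Ee)\to\Ext^1(F,F)$. Its dual $\mu_\Ee$ sends $\Phi$ to the map $f_*\End_0\Ee\to\omega_{\Pp^1}$ given by $h\mapsto\tr(\Phi h)$. The usual Petri map for fixed determinant is the composite
\begin{equation}\label{eq:petri}
H^0(F)\otimes\Hom(F,\omega_{\Pp^1})\longrightarrow\Hom(F,F\otimes\omega_{\Pp^1})\stackrel{\mu_\Ee}{\longrightarrow}H^0(\End_0\Ee\otimes\omega_C).
\end{equation}

Let $t$ be a coordinate on $\Pp^1$. After dividing by $dt/t$, a Petri relation becomes an endomorphism $\Phi$ of $F$ which vanishes at $t=0,\infty$ and satisfies
\begin{equation}\label{eq:rel}
\tr(\Phi h)=0\quad\text{for every rational section $h$ of }\End_0\Ee.
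\end{equation}
Here the trace is taken over $\Bbbk(t)$. The characteristic polynomial of $\Phi$ has constant coefficients, so $\Phi$ is nilpotent.

\subsection{Marked covers and residues}\label{ss:res}
A \emph{marked cover} is a smooth, irreducible, projective curve $Y$ with a rational function $t$ whose divisor is $\nu p-\nu q$. For a rank-$2$ bundle $E$ on $Y$, put
$$\Gamma:=H^0(Y\setminus\{p,q\},E),\qquad\Gamma_{a,b}:=H^0(E(-ap-bq))\subset\Gamma.$$
We call the bundles $E(-ap-bq)$ the \emph{twists} of $E$. The $\Bbbk[t^{\pm1}]$-module $\Gamma$ is free of rank $2\nu$, and $t\,\Gamma_{a,b}=\Gamma_{a+\nu,b-\nu}$. It is filtered by the order at $p$ and by the order at $q$. The graded pieces $\gr^p_a$ and $\gr^q_a$ are identified, up to scalars, with the fibres $E_p$ and $E_q$.

For $0\le a<\nu$ and $b\in\ZZ$, lift to $\Gamma_{a,b}$ a basis of
\begin{equation}\label{eq:quot}
\Gamma_{a,b}/(\Gamma_{a+1,b}+\Gamma_{a,b+1})\ \subseteq\ H^1\big(E(-(a+1)p-(b+1)q)\big).
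\end{equation}
As for any pair of filtrations, these elements and their translates by powers of $t$ form a $\Bbbk$-basis of $\Gamma$ which splits both filtrations. We call the chosen elements an \emph{adapted basis}. It is a basis of $\Gamma$ over $\Bbbk[t^{\pm1}]$.

Let $\mathfrak A$ be the algebra of $\Bbbk[t^{\pm1}]$-linear endomorphisms of $\Gamma$ which preserve both filtrations. An element $\Phi\in\mathfrak A$ acts on the graded pieces by endomorphisms
$$\phi^p_a\in\End(E_p),\qquad\phi^q_a\in\End(E_q)\qquad(a\in\ZZ/\nu\ZZ),$$
which we call its \emph{residues}. Replacing $E$ by a twist only renumbers them. The trace of $\Phi$ is regular at $t=0$ and $t=\infty$, hence constant. Therefore
\begin{equation}\label{eq:trace}
\sum_a\tr\phi^p_a=\sum_a\tr\phi^q_a.
\end{equation}

\begin{definition}
A \emph{limit relation} for $E$ is a nilpotent element of $\mathfrak A$ which satisfies \eqref{eq:rel}.
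\end{definition}

For a line $\ell\subset E_p$, let $E^\ell\subset E$ be the subsheaf of sections whose value at $p$ lies in $\ell$. Note that a nilpotent endomorphism of $E_p$ kills $\ell$ if and only if its image lies in $\ell$.

\begin{lemma}\label{lem:res}
Let $\Phi$ be a limit relation for $E$.
\begin{enumerate}
\item[(i)] Its residues at $p$ are nilpotent and their sum is zero. At most $\min\{\nu,\rk\Phi\}$ of them are non-zero.
\item[(ii)] If they all have image in a line $\ell$, then $\Phi$ is a limit relation for $E^\ell$, with the same residues at $q$.
\end{enumerate}
The same holds with $p$ and $q$ exchanged.
\end{lemma}

\begin{proof}
On the fibre $E/E(-\nu p)$ of the direct image at $t=0$, the map $\Phi$ is block triangular with diagonal blocks $\phi^p_a$. So these are nilpotent, and $\sum_a\rk\phi^p_a\le\rk\Phi$. If $h$ is traceless and regular at $p$, evaluating \eqref{eq:rel} at $t=0$ gives $\sum_a\tr(\phi^p_ah(p))=0$. Hence $\sum_a\phi^p_a$ is scalar. It is also traceless, so it is zero. Part (ii) is immediate from the definitions.
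\end{proof}

\subsection{Marked covers of genus at most one}\label{ss:ell}
From now on a marked cover is either $\Pp^1$ with $t=z^\nu$, or an elliptic curve on which $\epsilon:=\Oc(q-p)$ has order exactly $\nu$. We call a line bundle \emph{resonant} if it is a twist of $\Oc_Y$. We shall meet bundles of three types:
\begin{enumerate}
\item[(I)] stable of odd degree (so $Y$ is elliptic);
\item[(II)] semistable of even degree;
\item[(III)] $N\oplus N'$, with $\deg N=\deg N'+1$.
\end{enumerate}
We write $\Pic^0(Y)$ additively and denote its Weierstrass function by $\wp$.

\begin{lemma}\label{lem:I}
Let $E$ be of type \emph{(I)}, twisted so that $\deg E=1$. Put $\delta:=(\det E)(-p)$ and choose $y\in\Pic^0(Y)$ with $2y=\delta$. In a suitable coordinate on the projective line of $E_p$, the residue $\phi^p_a$ of any limit relation has image in the line
$$\ell_a=\wp(y+a\epsilon).$$
\end{lemma}

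\begin{proof}
For $\xi\in\Pic^0(Y)$, the bundle $E\otimes\xi$ has a unique non-zero section up to scalars. By stability it vanishes nowhere. Its value at $p$ defines a line $\ell(\xi)\subset E_p$.

One has $\ell(\xi)=\ell$ if and only if there is a non-zero map $\xi^{-1}\to E^\ell$. The bundle $E^\ell$ is semistable of degree $0$ with determinant $\delta$. So a fibre of $\xi\mapsto\ell(\xi)$ has at most two points, and if it has two their sum is $-\delta$. This morphism is therefore the quotient by the involution $\xi\mapsto-\delta-\xi$, that is, $\ell(\xi)=\wp(y+\xi)$.

A limit relation is nilpotent and preserves the line $\Gamma_{a,-a}$, so it kills this line. Hence $\phi^p_a$ kills $\ell(a\epsilon)$.
\end{proof}

\begin{lemma}\label{lem:five}
Let $S\subseteq\ZZ/\nu\ZZ$ have at most five elements. As $(Y,\epsilon,y)$ varies, the configurations projectively equivalent to $\big(\wp(y+a\epsilon)\big)_{a\in S}$ are dense in $(\Pp^1)^S$.
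\end{lemma}

\begin{proof}
The points are distinct when $2y\notin\langle\epsilon\rangle$, which settles the case $|S|\le3$. Fix $(Y,\epsilon)$ and distinct $a,b,c,e\in S$. We use the classical identity
$$\wp(v)-\wp(v')=-\frac{\sigma(v+v')\,\sigma(v-v')}{\sigma(v)^2\sigma(v')^2}.$$
It shows that the cross-ratio
$$\rho_{abce}=\frac{(\ell_a-\ell_b)(\ell_c-\ell_e)}{(\ell_a-\ell_c)(\ell_b-\ell_e)}$$
is a rational function of $\delta=2y$, with divisor
$$[-(a+b)\epsilon]+[-(c+e)\epsilon]-[-(a+c)\epsilon]-[-(b+e)\epsilon].$$
No zero cancels a pole, so $\rho_{abce}$ has degree $2$. This settles the case $|S|=4$.

The involution attached to $\rho_{abce}$ is $\delta\mapsto-\delta-(a+b+c+e)\epsilon$. If $e'$ is a fifth element of $S$, then $\rho_{abce'}$ has a different involution. So the two cross-ratios map $\Pic^0(Y)$ birationally onto a plane curve. If they satisfied a polynomial relation independent of $Y$, a fixed plane curve would have components of infinitely many birational types, which is absurd.
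\end{proof}

\begin{lemma}\label{lem:III}
Let $E=N\oplus N'$ be of type \emph{(III)}. Suppose that $Y$ is rational or that $\det E$ is not resonant. Then the residues of a limit relation at $p$ and at $q$ have image in $N_p$ and $N_q$ respectively.
\end{lemma}

\begin{proof}
By symmetry it is enough to consider $p$. Twist so that $\chi(N)=1$. Then $\Gamma_{a,-a}$ is spanned by a section of $N$ of order exactly $a$ at $p$, unless $Y$ is elliptic and
\begin{equation}\label{eq:exc}
N'(-ap+aq)\cong\Oc_Y\qquad\text{or}\qquad N(-(a+1)p+aq)\cong\Oc_Y.
\end{equation}
Outside these cases $\phi^p_a$ kills $N_p$, as in Lemma \ref{lem:I}. Since $N$ and $N'$ are not both resonant, \eqref{eq:exc} holds for at most one $a$ modulo $\nu$. The residues add up to zero, so this last residue kills $N_p$ too.
\end{proof}

\begin{lemma}\label{lem:zero}
Let $E$ be of type \emph{(I)}, \emph{(II)} or \emph{(III)}, and let $\Phi$ be a limit relation whose residues at $p$ and $q$ all vanish. Then $\rk\Phi\le2$. If $Y$ is rational or $\det E$ is not resonant, then $\Phi=0$.
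\end{lemma}

\begin{proof}
The map $\Phi$ sends $\Gamma_{a,b}$ to $H^0(G)$, where $G:=E(-(a+1)p-(b+1)q)$. By \eqref{eq:quot}, at most $h^1(G)$ elements of an adapted basis have index $(a,b)$. Hence
$$\rk\Phi\le\sum_G\min\{h^0(G),h^1(G)\},$$
the sum being over the indices $(a,b)$ with $0\le a<\nu$.

For $Y$ rational, and for $E$ of type (I), every term is zero. In the other cases let $N_1,N_2$ be the Jordan--H\"older factors of $E$ in type (II), and its summands in type (III). Their degrees differ by at most one. So the term indexed by $G$ is at most the number of the $N_j$ which become trivial under the corresponding twist. Thus $\rk\Phi$ is at most the number of resonant $N_j$. This number is at most $2$, and at most $1$ if $\det E$ is not resonant.

Finally, $\Phi$ cannot have rank one. Otherwise $\Phi(\cdot)=\eta(\cdot)s$, with $s\ne0$ and $\eta$ a $\Bbbk(t)$-linear form on the generic fibre of $E$. Then \eqref{eq:rel} says that $\eta(hs)=0$ for all traceless $h$. The vectors $hs$ fill the generic fibre, so $\eta=0$.
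\end{proof}

\section{Relations of small rank: proof of Theorem \ref{thm:main}}\label{S:proof}

\subsection{Residues move isotropically}\label{ss:iso}
A non-zero nilpotent endomorphism $\phi$ of $\Bbbk^2$ with image $\ell$ is an element of $\Hom(\Bbbk^2/\ell,\ell)=T^*_\ell\Pp^1$. A family of such endomorphisms over a smooth variety $T$ therefore defines a one-form on $T$,
$$\lambda(\phi):=\langle\phi,d\ell\rangle.$$
We put $\lambda(0):=0$. If $\phi$ acts on a rank-$2$ bundle on $T$ with a connection $\nabla$, we define $\lambda^\nabla(\phi)$ in the same way, using $\nabla$ to differentiate $\ell$. For two connections one has
\begin{equation}\label{eq:change}
\lambda^\nabla(\phi)-\lambda^{\nabla'}(\phi)=\tr\big(\phi\,(\nabla-\nabla')\big).
\end{equation}

\begin{proposition}\label{prop:iso}
Fix a marked cover $Y$. Let $T$ be a smooth irreducible variety, and $E$ a rank-$2$ bundle on $Y\times T$ whose determinant is pulled back from $Y$. Fix frames of $E$ along $p\times T$ and $q\times T$. For any family $\Phi$ of limit relations, on a dense open subset of $T$ one has
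$$\sum_a\lambda(\phi^p_a)=\sum_a\lambda(\phi^q_a).$$
\end{proposition}

\begin{proof}
Shrink $T$ so that it is affine, each residue has constant rank, and there is a family of adapted bases. This identifies $\Gamma$ with $\Gamma^0\otimes\Oc_T$, for a fixed $\Bbbk[t^{\pm1}]$-module $\Gamma^0$ with two filtrations. Let $\nabla^0$ be the resulting connection on $\Gamma$ in the direction of $T$. It induces a connection $\nabla^0_a$ on each graded piece.

Choose connections $\nabla,\nabla^p,\nabla^q$ on $E$ in the direction of $T$, defined respectively on $(Y\setminus\{p,q\})\times T$, near $p\times T$ and near $q\times T$. Choose them to induce the trivial connection on $\det E$. They commute with multiplication by functions on $Y$, and their differences are one-forms on $T$ with values in $\End_0E$. By \eqref{eq:rel},
$$\psi:=\tr\big(\Phi(\nabla^0-\nabla)\big)=\tr\big(\Phi(\nabla^0-\nabla^p)\big)=\tr\big(\Phi(\nabla^0-\nabla^q)\big).$$
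The first expression is a Laurent polynomial in $t$. The second is regular at $t=0$, and the third at $t=\infty$. So $\psi$ does not depend on $t$. Its value at $t=0$ is $\sum_a\tr\big(\phi^p_a(\nabla^0_a-\nabla^p)\big)$. Since $\sum_a\phi^p_a=0$, we may replace $\nabla^p$ here by the connection which the frame defines. The same applies at $q$. Writing $\lambda^0$ for the form computed with the $\nabla^0_a$, we get from \eqref{eq:change}
$$\sum_a\big(\lambda^0(\phi^p_a)-\lambda(\phi^p_a)\big)=\psi=\sum_a\big(\lambda^0(\phi^q_a)-\lambda(\phi^q_a)\big).$$

It remains to show that $\sum_a\lambda^0(\phi^p_a)=\sum_a\lambda^0(\phi^q_a)$. In the adapted basis, $\Phi$ is a family of elements of the fixed algebra $\mathfrak A$ attached to $\Gamma^0$. Each graded piece of $\Gamma^0$ is a two-dimensional $\mathfrak A$-module. If it is not simple, it has a constant invariant line. This line contains the image of the residue, so the piece contributes zero.

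By \eqref{eq:trace}, the $\mathfrak A$-modules $\bigoplus_{a=0}^{\nu-1}\gr^p_a$ and $\bigoplus_{a=0}^{\nu-1}\gr^q_a$ have the same character, hence the same composition factors. So the simple graded pieces at $p$ can be matched with isomorphic ones at $q$. Matched residues are conjugate by a constant matrix, so they contribute equally.
\end{proof}

\subsection{The degeneration}\label{ss:deg}
We first treat part (i) of the theorem. Tensoring with $A$ if necessary, we assume $\chi:=d-2g+2\ne0$.

Call a pair $(f,M)$ \emph{bad} if some semistable bundle with determinant $M$ has a Petri relation $\Phi\ne0$ with
\begin{equation}\label{eq:small}
\min\{\nu,\rk\Phi\}\le5.
\end{equation}
The pairs $(f,M)$, with arbitrary ramification allowed, form an irreducible family. The bad locus is constructible, because semistable bundles are bounded. It is closed, by semistable reduction and because the rank of $\Phi$ can only drop in a limit. So it suffices to find one pair, over some algebraically closed extension of $\CC$, which is not bad.

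Take elliptic marked covers $(Y_j,p_j,q_j)$, for $1\le j\le g$, with line bundles $M_j$ of total degree $d$. Each $(Y_j,p_j,q_j,M_j)$ depends on two moduli. We choose these $2g$ moduli \emph{algebraically independent over $\mathbb Q$}. In particular no $M_j$ is resonant.

Gluing $q_j$ to $p_{j+1}$ gives an admissible cover of a chain of lines. By \cite[\S\,4]{HM}, it is the special fibre of a finite map $f\colon\mathcal C\to\mathcal P$ over $\CC[[\pi]]$, whose generic fibre is a smooth cover. This cover is totally ramified along two sections through $p_1$ and $q_g$, which we place over $t=0$ and $t=\infty$. At each node,
\begin{equation}\label{eq:node}
\widehat\Oc_{\mathcal C}=\CC[[z,z']],\qquad\pi=zz',\qquad\widehat\Oc_{\mathcal P}=\CC[[z^\nu,z'^\nu,zz']].
\end{equation}
The $M_j$ are the restrictions of a line bundle $\mathcal M$ on $\mathcal C$.

Assume that the geometric generic fibre is bad. After a finite base change, the bundle $\Ee$ and the relation $\Phi$ are defined on the generic fibre. Resolve the singularities of $\mathcal C$, and modify $\mathcal P$ accordingly. This inserts chains of rational marked covers at the nodes and restores \eqref{eq:node}. Let $X$ be the new special fibre. On each of its components we denote the left and right marked points by $p$ and $q$.

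\begin{lemma}\label{lem:model}
The bundle $\Ee$ extends to a vector bundle on $\mathcal C$ such that
\begin{equation}\label{eq:stab}
2\deg N\le\deg\Ee|_Z+1
\end{equation}
for every connected subcurve $Z\subseteq X$ and every line subbundle $N\subset\Ee|_Z$.
\end{lemma}

\begin{proof}
Choose a relatively ample divisor whose degree $n$ is a prime larger than $|\chi|$. Let $n_Z$ be its degree on $Z$. By Langton's theorem \cite[Thm.\,2.B.1]{HL}, $\Ee$ has a flat extension whose restriction to $X$ is pure and semistable for this polarization. This extension has depth $2$ on the regular surface $\mathcal C$, so it is locally free.

For $Z=X$, \eqref{eq:stab} follows directly from semistability. Otherwise put $N':=\Ee|_Z/N$, which is a quotient of $\Ee|_X$. The sections of $N$ vanishing at the (at most two) points where $Z$ meets the rest of $X$ form a subsheaf of $\Ee|_X$. Hence
$$\chi(N)-2\le\frac{\chi\,n_Z}{2n}\le\chi(N').$$
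The middle term is not an integer, so $\chi(N)\le\chi(N')+1$.
\end{proof}

In particular, the restriction $E_Y$ of $\Ee$ to each component $Y$ is of type (I), (II) or (III). On $Y_j$ its determinant is a twist of $M_j$.

View $\Phi$ as an endomorphism, as in \S\,\ref{ss:petri}. Multiply it by a power of $\pi$, so that it extends to an endomorphism of the reflexive sheaf $f_*\Ee$ on $\mathcal P$ which does not vanish along every component of the special fibre. It induces on each component $Y$ an endomorphism $\Phi_Y$ of $H^0(Y\setminus\{p,q\},E_Y)$, and \emph{not all the $\Phi_Y$ are zero}.

\begin{lemma}\label{lem:limit}
Each $\Phi_Y$ is a limit relation of rank at most $\rk\Phi$. At every node the residues on the two branches agree, up to numbering. At the two end points of $X$ they vanish.
\end{lemma}

\begin{proof}
Nilpotency, the bound on the rank and \eqref{eq:rel} all specialize. Near the left end point $\Phi$ maps $f_*\Ee$ into the ideal sheaf of the section $t=0$ times $f_*\Ee$. So it strictly increases orders there. The same holds at the right end point.

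At a node, write $R=\CC[[z,z']]=\bigoplus_{a=0}^{\nu-1}R_a$, where $z$ and $z'$ have weights $1$ and $-1$ modulo $\nu$. Then $R_0=\widehat\Oc_{\mathcal P}$. An $R_0$-linear map $R_a\to R$ is multiplication by a fraction $h$ such that $hz^a$ and $hz'^{\,\nu-a}$ lie in $R$. Hence $h\in R$. So, in a local frame of $\Ee$, the map $\Phi$ acts on $R_a^{\oplus2}$ as multiplication by a $2\times2$ matrix $\Phi_a(z,z')$ with entries in $R$. It follows that $\Phi$ preserves the filtration by order on both branches, and that its residues on each branch are the matrices $\Phi_a(0,0)$.
\end{proof}

\subsection{General determinant}\label{ss:gen}
We show that all the $\Phi_Y$ vanish, which is a contradiction. The next two claims also hold with $p$ and $q$ exchanged.

\begin{claim}\label{cl:I}
Let $E$ be $E_Y$ or an elementary modification of $E_Y$ at $q$. Suppose that $E$ is of type \emph{(I)} and that $\Phi_Y$ is a limit relation for $E$. Then the residues of $\Phi_Y$ at $p$ vanish.
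\end{claim}

\begin{proof}
We may assume that $p$ is a node. Let $S:=\{a:\phi^p_a\ne0\}$. By \eqref{eq:small} and Lemma \ref{lem:res}, $|S|\le5$.

Let $\Bbbk\subset\CC$ be the algebraic closure of the field generated by the moduli of the elliptic components to the left of $Y$. The two moduli attached to $Y$ are algebraically independent over $\Bbbk$. Choose frames of $\Ee$ at the left end point and at the nodes up to $p$, the frame at $p$ being very general. By Lemmas \ref{lem:I} and \ref{lem:five}, the images $(\ell_a)_{a\in S}$ of the residues at $p$ form a point of $(\Pp^1)^S$ which is generic over $\Bbbk$.

The components to the left of $Y$, and the determinants of the bundles on them, are defined over $\Bbbk$. The bundles, frames and limit relations on them are defined over a finitely generated extension of $\Bbbk$. Spread them out over a smooth irreducible $\Bbbk$-variety $T$, and apply Proposition \ref{prop:iso} to each of these components in turn. By Lemma \ref{lem:limit}, we get
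$$\sum_{a\in S}\langle\phi^p_a,d\ell_a\rangle=0$$
on a dense open subset of $T$. But $(\ell_a)_{a\in S}$ maps $T$ dominantly to $(\Pp^1)^S$, so the $d\ell_a$ are linearly independent. Hence $S=\emptyset$.
\end{proof}

\begin{claim}\label{cl:II}
Let $E_Y$ be of type \emph{(II)}.
\begin{enumerate}
\item[(i)] Suppose that the residues at $p$ have image in a line $\ell$, and that some residue at $q$ is non-zero. Then there is a line subbundle $N\subset E_Y$ with $2\deg N=\deg E_Y$ and $N_p=\ell$, such that the residues at $q$ have image in $N_q$.
\item[(ii)] The residues at $p$ all vanish if and only if those at $q$ do.
\end{enumerate}
\end{claim}

\begin{proof}
(i) By Lemma \ref{lem:res}, $\Phi_Y$ is a limit relation for $E_Y^\ell$. This bundle is of type (I) or (III), and Claim \ref{cl:I} excludes type (I). Its destabilizing subbundle $N$ has degree $\frac12\deg E_Y$. So $N$ is saturated in $E_Y$ and $N_p=\ell$. Now apply Lemma \ref{lem:III}.

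(ii) Suppose that the residues at $p$ vanish and that some residue at $q$ does not. Apply (i) to two different lines. The two resulting subbundles have degree $\frac12\deg E_Y$ and differ at $p$. So they differ at every point, in particular at $q$. The image of a non-zero residue cannot lie in both.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Suppose that some node carries a non-zero residue. Move to the left and to the right from this node, across components of type (II). By Claim \ref{cl:II}(ii), all the marked points we meet carry non-zero residues. The end points of $X$ do not, so we reach components $Y'$ and $Y''$ which are not of type (II). By Claim \ref{cl:I}, both are of type (III).

By Lemma \ref{lem:III}, the residues at the right point of $Y'$ have image in its destabilizing subbundle. Claim \ref{cl:II}(i) extends this subbundle across each intermediate component, so that it always contains the images of the residues. By Lemma \ref{lem:III} again, it matches the destabilizing subbundle of $Y''$. On the subchain $Z$ from $Y'$ to $Y''$ we obtain a line subbundle $N$ with $2\deg N=\deg\Ee|_Z+2$. This contradicts \eqref{eq:stab}.

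Hence all residues vanish. By Lemma \ref{lem:zero}, every $\Phi_Y$ is zero, which is the desired contradiction.
\end{proof}

\subsection{Determinant $\omega_C\otimes A^m$}\label{ss:can}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
We use the same degeneration, with $\mathcal M$ extending $\omega_C\otimes A^m$ and with the $g$ moduli of the $Y_j$ algebraically independent. Now $\Phi$ is symplectic, and \eqref{eq:small} is replaced by $\min\{\nu,\rk\Phi\}\le7$.

On an elliptic component we have $\det E_Y\cong\omega_Y(np+n'q)$ for some integers $n,n'$. The map $\Phi_Y$ is skew-adjoint for the $\CC(t)$-bilinear form
$$(s,s')\longmapsto\operatorname{Tr}_{\CC(Y)/\CC(t)}\frac{s\wedge s'}{dt/t}.$$
At $t=0$ this form pairs $\gr^p_a$ with $\gr^p_{\bar a}$, where $\bar a:=n-1-a$, through the wedge product on the fibre at $p$. Traceless matrices are skew-adjoint for the wedge product. Therefore
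\begin{equation}\label{eq:sym}
\phi^p_{\bar a}=\phi^p_a.
\end{equation}
The same holds at $q$, and for the twists and elementary modifications of $E_Y$ used above. The generality of the determinant was used in three places, which we now revisit.

\smallskip
\noindent\emph{Claim \ref{cl:I}.} In Lemma \ref{lem:I} we now have $\delta=-(n-1)\epsilon$. So $\ell_a=\ell_b$ exactly when $b\in\{a,\bar a\}$. The set $S$ is stable under $a\mapsto\bar a$ and has at most $7$ elements. This involution has at most two fixed points, so $S$ consists of at most four orbits.

The cross-ratio of four distinct $\ell_a$ is a non-constant function of the modulus of $Y$. To see this, use the Tate curve with parameter $\tau^{\nu}$ and $\epsilon=\tau$. The $\ell_a$ are the $x$-coordinates of points $\tau^j$, with distinct $j\in\frac12\ZZ$ and $0\le j\le\nu/2$. Such a coordinate has order $j$ in $\tau$ if $j>0$, and it is $\infty$ if $j=0$. So the cross-ratio degenerates as $\tau\to0$.

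Thus the $d\ell_a$, one for each orbit, are linearly independent on $T$. By \eqref{eq:sym}, the proof concludes as before.

\smallskip
\noindent\emph{Lemma \ref{lem:III}.} Both cases of \eqref{eq:exc} may now occur, say for $a_1$ and $a_2$. Multiplying the two isomorphisms gives $a_2=\bar a_1$. So the two exceptional residues are equal, and again they kill $N_p$ because all the residues add up to zero.

\smallskip
\noindent\emph{Lemma \ref{lem:zero}.} Suppose that $\Phi_Y\ne0$ has zero residues, so that $\rk\Phi_Y\le2$. Being skew-adjoint, $\Phi_Y$ corresponds to a non-zero element of $\Sym^2_{\CC(t)}U$, where $U$ is its image in the generic fibre of $E_Y$. Condition \eqref{eq:rel} says that this element maps to zero in the symmetric square of the generic fibre over $\CC(Y)$. This forces $U=\langle s,hs\rangle$, with $h\in\CC(Y)$ of degree $2$ over $\CC(t)$.

The corresponding intermediate double cover of $\Pp^1$ is branched over $0$ and $\infty$. If it is rational, then $t$ is a square in $\CC(Y)$, which is impossible because $\epsilon$ has order $\nu$. If it is elliptic, then $Y$ is both \'etale and totally ramified over it, so $\nu=2$. Hence $\Phi_Y=0$.

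\smallskip
The rest of \S\,\ref{ss:gen} applies without change.
\end{proof}

\section{Components of Brill--Noether loci: proof of Theorem \ref{thm:BN}}\label{S:BN}

We pass to the residual bundles $\Ee=\omega_C\otimes\Ff^\vee$. Their determinant $L:=\omega_C^2\otimes M^{-1}$ is general. Write $k:=k_i$ and $F:=f_*\Ee$, so that $\chi(F)=i-k$. Then $B^{k_i}_M$ becomes
$$B:=\{\Ee\in U^s_C(L):h^0(\Ee)\ge i\}.$$
By relative duality, the type of a component is the rank of the subsheaf of $F$ generated by global sections, for a general member $\Ee$.

Call an integer $r$ \emph{good} if $r\le5$ or $\nu\le5$. By Theorem \ref{thm:main}(i), if $r$ is good then no $\Ee\in U^s_C(L)$ has a non-zero Petri relation of rank at most $r$.

\subsection{Subsheaves of the direct image}
For integers $r$ and $j$, let $Q_{r,j}$ be the relative Quot scheme of pairs $(\Ee,V)$, where $\Ee\in U^s_C(L)$ and $V\subset F$ is a subsheaf of rank $r$ with $\chi(V)=j$. Put
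$$u_{r,j}:=r(k-i+j)+(2\nu-r)(j-r),$$
so that $u_{r,i}=u_r$. Note that $Q_{r,i}$ maps to $B$.

\begin{lemma}\label{lem:quot}
Let $r$ be good. Then $Q_{r,j}$ is empty or smooth of pure dimension $3g-3-u_{r,j}$. The map $(\Ee,V)\mapsto V$ to the stack of bundles on $\Pp^1$ is smooth. In particular, $V$ is balanced at a general point of each component.
\end{lemma}

\begin{proof}
The map $H^1(\End_0\Ee)\to\Ext^1(V,F)$ is dual to the restriction of $\mu_\Ee$ to $\Hom(F,V\otimes\omega_{\Pp^1})$. This restriction is injective because $r$ is good, so the map is surjective.

The obstruction to lifting the inclusion $V\to F$ to given deformations of $V$ and $\Ee$ lies in $\Ext^1(V,F)$. It can therefore be removed by changing the deformation of $\Ee$. This proves both smoothness statements. The dimension is
$$3g-3+\chi(V^\vee\otimes F)-\chi(V^\vee\otimes V)=3g-3-u_{r,j}.\qedhere$$
\end{proof}

The next lemma is a standard use of elementary transformations (cf.\ \cite[\S\,2.1]{CFK}).

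\begin{lemma}\label{lem:hecke}
Let $\Ee\in U^s_C(L)$ have $h^0(\Ee)>0$ and $h^1(\Ee)>0$. Let $x\in C$ and $\ell\subset\Ee_x$ be general. Then $\Ee$ is a limit of bundles $\Ee'\in U^s_C(L)$ which contain $\Ee^\ell$ and satisfy $H^0(\Ee')=H^0(\Ee^\ell)$. This space is a hyperplane of $H^0(\Ee)$.
\end{lemma}

\begin{proof}
We have $h^0(\Ee^\ell)=h^0(\Ee)-1$. The bundles $\Ee'$ with $\Ee^\ell\subsetneq\Ee'\subsetneq\Ee^\ell(x)$ form a projective line through $\Ee$, and they have determinant $L$. A fixed non-zero map $\Ee\to\omega_C$ restricts to a map $\Ee^\ell\to\omega_C$ which does not vanish at $x$. So it does not extend to a general $\Ee'$. Hence $h^1(\Ee')=h^1(\Ee^\ell)-1$, and $h^0(\Ee')=h^0(\Ee^\ell)$.
\end{proof}

\begin{lemma}\label{lem:smoothpt}
Let $\Ee\in B$ have $h^0(\Ee)=i$. Write $F=V\oplus G$, where $V$ collects the summands of degree $\ge0$, and suppose that $r:=\rk V$ is good. Assume that either $r=i$ or $G$ has no summand $\Oc(-1)$. Then $B$ is smooth at $\Ee$, and the component through $\Ee$ has type $r$ and dimension $3g-3-u_r$.
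\end{lemma}

\begin{proof}
Near $(\Ee,V)$, the subsheaves parametrized by $Q_{r,i}$ are globally generated and contain all the sections of the direct image. So $Q_{r,i}\to B$ is injective there, and its image has dimension $3g-3-u_r$ by Lemma \ref{lem:quot}.

By assumption, either $V$ is trivial or $G^\vee\otimes\omega_{\Pp^1}$ is globally generated. In both cases the first map in \eqref{eq:petri} has image $\Hom(G,V\otimes\omega_{\Pp^1})$. This space has dimension $-\chi(V^\vee\otimes G)=u_r$, and $\mu_\Ee$ is injective on it. The tangent space to $B$ at $\Ee$ is the annihilator of the image of \eqref{eq:petri}, so it has dimension $3g-3-u_r$.
\end{proof}

\subsection{The components are generically smooth}

\begin{proof}[Proof of Theorem \ref{thm:BN}(i) and (iii)]
Let $\Ee$ be a general point of a component $Z$ of $B$. By Lemma \ref{lem:hecke}, $h^0(\Ee)=i$. Write $F=V\oplus G$ as in Lemma \ref{lem:smoothpt}, with $r=\rk V$. Then $r\le i$, and $r<2\nu$ because $h^1(\Ee)=k>0$.

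Hypothesis $(c)$ says that $u_{5,5}=5(d-2g+7)>3g-3$. In that case $Q_{5,5}$ is empty by Lemma \ref{lem:quot}. So $F$ does not contain $\Oc^{\oplus5}$, and $r\le4$. Hence, in all three cases,
\begin{equation}\label{eq:good}
r\text{ is good, and so is }r+1\text{ if }r<i.
\end{equation}

Suppose that $r<i$ and that $G$ has a summand $\Oc(-1)$. Then $(\Ee,V\oplus\Oc(-1))\in Q_{r+1,i}$. By Lemma \ref{lem:quot}, this pair is a limit of pairs whose subsheaf is balanced, hence globally generated, of rank $r+1$. But the points of $B$ near $\Ee$ lie in $Z$, and their sections generate a subsheaf of rank $r$. This is a contradiction.

So Lemma \ref{lem:smoothpt} applies. Moreover, if $r<i$ then $k=h^1(G)\ge\rk G=2\nu-r$. Thus $r$ is admissible, and (i) is proved.

For (iii), consider a component of $B^{k_i}_d$ which dominates $\Pic^d(C)$. Its general fibre is a union of components of $B^{k_i}_M$, so it has dimension $4g-3-u_r$ for some admissible $r$. At a general point, its tangent space exceeds that of the fibre by at most $g$ dimensions. So it is generically smooth.
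\end{proof}

\subsection{Existence and uniqueness in small codimension}
We use the following form of the connectedness theorem \cite[Thm.\,2.1]{FL}. Let $\varphi\colon Z\to\Pp^n$ be a morphism from an irreducible projective variety, and let $\Lambda\subseteq\Pp^n$ be a linear space of codimension less than $\dim\varphi(Z)$. Then $\varphi^{-1}(\Lambda)$ is non-empty and connected.

\begin{proposition}\label{prop:conn}
Let $1\le r\le\min\{i,2\nu-1\}$ and $u_r\le g-3$. Then $Q_{r,i}$ is non-empty and connected.
\end{proposition}

\begin{proof}
Let $F_0:=V_0\oplus G_0$, where $V_0$ and $G_0$ are balanced, of ranks $r$ and $2\nu-r$ and Euler characteristics $i$ and $-k$. Then $h^1(\End F_0)=u_r$.

Let $N$ be a general line bundle of very negative degree and put $N':=L\otimes N^{-1}$. By Theorem \ref{thm:Lar}, both $P:=f_*N$ and $P':=f_*N'$ are balanced. Every $\Ee\in U^s_C(L)$ is an extension of $N'$ by $N$. Taking direct images gives a linear map
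$$\mathbb V:=\Ext^1_C(N',N)\longrightarrow\mathbb W:=\Ext^1_{\Pp^1}(P',P).$$
Let $\mathbb W^\circ\subset\mathbb W$ be the open set of extensions whose middle term $F$ satisfies $\Ext^1(P,F)=0$. For $\deg N\ll0$, it contains the image of every stable extension and it does not contain $0$.

The map from $\mathbb W^\circ$ to the stack of bundles on $\Pp^1$ is smooth, and its non-empty fibres are irreducible. Indeed, the spaces $\Hom(P,F)$ form a vector bundle, and being injective with cokernel isomorphic to $P'$ is an open condition.

The bundle $F_0$ occurs as a middle term. To see this, embed each summand of $P$ as a subbundle of a sum of two summands of $F_0$, using disjoint pairs. The quotient $P''$ is very positive, so $\Ext^1(F_0,P'')=0$. Hence the surjection $F_0\to P''$ deforms to a surjection $F_0\to P'$. Its kernel is still $P$, since $P$ is rigid. It follows that the extensions with middle term $F_0$ have codimension $u_r$ in $\mathbb W^\circ$.

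The stack of pairs $V\subset F$ on $\Pp^1$, with given ranks and degrees, is irreducible: it is open in a stack of extensions, which is a vector bundle stack over a product of two irreducible stacks of coherent sheaves. So the relative Quot scheme over $\Pp(\mathbb W^\circ)$, which parametrizes subsheaves of rank $r$ and Euler characteristic $i$, is irreducible. Let $\widetilde Q$ be its closure in the relative Quot scheme over $\Pp(\mathbb W)$. The image of $\widetilde Q$ in $\Pp(\mathbb W)$ has codimension at most $u_r$.

Put $e:=\deg N'-\deg N$, so that $\dim\Pp(\mathbb V)=e+g-2$. If an extension is not stable, then $N'(-D)$ lifts to it for some effective divisor $D$ of degree at most $e/2$. Its class then lies in the span of $D$ (cf.\ \cite{LN}). So the non-stable locus has dimension at most $e-1$, that is, codimension at least $g-1$.

The linear spaces $\Lambda\cong\Pp^{g-2}$ which avoid this locus therefore form a dense open subset $\mathcal U$ of a Grassmannian, and they cover the stable locus. Each of them embeds linearly in $\Pp(\mathbb W^\circ)$. As $u_r<g-2$, the preimage of $\Lambda$ in $\widetilde Q$ is non-empty and connected. These preimages form a proper family over the irreducible variety $\mathcal U$. Its total space is thus connected, and it surjects onto $Q_{r,i}$.
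\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BN}(ii)]
Let $r$ be admissible, with $u_r\le g-3$. In case $(c)$ we have $r\le4$, since otherwise $u_r\ge u_{5,5}>3g-3$. So \eqref{eq:good} holds in all cases. By Lemma \ref{lem:quot} and Proposition \ref{prop:conn}, $Q_{r,i}$ is smooth, non-empty and connected, hence irreducible. Its image in $B$ contains a general point of every component of type $r$. So there is at most one such component.

To show that there is one, we find a bundle to which Lemma \ref{lem:smoothpt} applies. Let $(\Ee,V)\in Q_{r,i}$ be general, so that $V$ is balanced and globally generated.

Suppose first that $r=i$. Then $H^0(\Ee)$ spans a $\CC(t)$-vector space of dimension $s\ge i$. If $h^0(\Ee)>i$, apply Lemma \ref{lem:hecke}. We claim that the new space of sections still spans dimension at least $i$. This is clear if $s>i$. If $s=i$, then $F$ has a summand of positive degree, so there is a section $\sigma\neq0$ such that $t\sigma$ is also a section. The hyperplane contains $(t-t(x))\sigma$ and does not contain $\sigma$, so its span is unchanged. Repeating this step, we reach a bundle with $h^0=s=i$, as required.

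Suppose now that $r<i$. It suffices to show that $F/V$ is locally free, with all summands of degree at most $-2$. If it is not, there is a subsheaf $V\subset V^+\subset F$ such that $V^+/V$ has length one or is isomorphic to $\Oc(-1)$.

In the first case $(\Ee,V^+)\in Q_{r,i+1}$, and $V\subset V^+$ depends on $r$ parameters. Since $u_{r,i+1}=u_r+2\nu$ and $r<2\nu$, these pairs do not fill $Q_{r,i}$.

In the second case $V^+\cong V\oplus\Oc(-1)$, and $V^+$ determines $V$. By Lemma \ref{lem:quot}, such pairs $(\Ee,V^+)$ have codimension $h^1(\End V^+)=i-r$ in $Q_{r+1,i}$. Since $r$ is admissible,
$$u_{r+1}+(i-r)-u_r=k-(2\nu-r)+1>0.$$
So these pairs do not fill $Q_{r,i}$ either, and the proof is complete.
\end{proof}

\end{document}
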